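\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Na}{\mathsf{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tq}{\tilde q}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\os}{os}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title[The product side is periodic]{Identities of Schur--G\"ollnitz Type:\\ The Product Side is Periodic}
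\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The theorems of Schur and G\"ollnitz, and their extension by Alladi, Andrews and Berkovich, equate a $q$-hypergeometric multisum encoding difference conditions with a product encoding congruence conditions. We prove that the congruence conditions are forced. If a multisum with integer coefficients is written as $\prod(1-q^n)^{-a_n}$, then either $(a_n)$ is eventually periodic, or it grows exponentially along a subsequence. The number of summations is arbitrary, and no modularity is assumed. Hence, whenever a class of partitions generated by a multisum is equinumerous with the partitions into parts from a set $S$, the set $S$ is a union of residue classes, up to finitely many elements.
\end{abstract}
\maketitle

\section{Introduction and Statements of Results}
\subsection{History}
A partition of $n$ is a way of writing $n$ as a sum of positive integers $\lambda_1\geq\lambda_2\geq\cdots$. We set $\N=\{0,1,\dots\}$ and $(x;q)_m=\prod_{0\leq k<m}(1-xq^k)$. The following two theorems \cite{Sc,Go} are models for the identities considered here.

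\begin{theo}[Schur 1926]
The partitions of $n$ with $\lambda_i-\lambda_{i+1}\geq3$, where equality requires $3\nmid\lambda_i$, are equinumerous with those into parts $\equiv\pm1\bmod 6$.
\end{theo}
\begin{theo}[G\"ollnitz 1967]
The partitions of $n$ with no part $1$ or $3$ and with $\lambda_i-\lambda_{i+1}\geq6$, where equality requires $\lambda_i\equiv2,4,5\bmod6$, are equinumerous with those into parts $\equiv2,5,11\bmod12$.
\end{theo}

Conditions of this kind are counted by multisums. Take sets $\mathcal R_0\subset\mathcal R$ of residues modulo $M$. Ask that the parts be at least $m$, lie in $\mathcal R$, and differ by at least $M$, with equality only in $\mathcal R_0$. Removing a staircase gives the generating function
\begin{equation}\label{stair}
\sum_{(n_c)\in\N^{\mathcal R}}q^{M\binom{\sum n_c}{2}}\prod_{c\in\mathcal R}\frac{q^{m_cn_c}}{(q^M;q^M)_{n_c}}\prod_{c\in\mathcal R\setminus\mathcal R_0}q^{M\binom{n_c}{2}},
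\end{equation}
where $m_c$ is the least integer $\geq m$ in the class $c$. Finitely many extra conditions on small parts lead to $\Z[q]$-combinations of such series.

In the course of a computer search, Andrews \cite{An} asked what lies beyond G\"ollnitz' theorem. Alladi, Andrews and Berkovich \cite{AAB} answered with an eleven-fold sum. Konan \cite{K1} proved their theorem bijectively by means of forbidden patterns, and extended that version to any number of primary colors \cite{K2}. Later searches produced the identities of Kanade and Russell \cite{KR}, which Kur\c{s}ung\"oz \cite{Ku} wrote as multisums. Those modulo $9$ were proved in 2026 by Xia \cite{Xi} and, in three cases, by Mizuno \cite{Mi}.

Such a search factors a generating function as $\prod(1-q^n)^{-a_n}$ and looks for periodicity in $(a_n)$. An identity, however, only needs $a_n\in\{0,1\}$. The classical nonexistence theorem \cite{Le,Al} is accordingly stated for arbitrary sets of parts.

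\begin{theo}[Lehmer 1946, Alder 1948]
Let $M\geq3$ and $m\geq1$. There is no set $S$ such that, for all $n$, the partitions of $n$ into parts at least $m$ and differing by at least $M$ are equinumerous with those into parts from $S$.
\end{theo}

This raises a question about all identities at once: can the product side fail to be given by congruences? For modular functions the question belongs to the theory of modular units \cite{KL}. Most multisums are not modular, and neither is G\"ollnitz' product. The general results on Nahm sums, such as the Bloch group condition \cite{CGZ} and the classification in rank two \cite{HB}, start from modularity. Bartholdi's certificates \cite{Ba} start from a given identity. We know of no earlier theorem that derives periodicity for multisums in general.

\subsection{Statement of Results}
A \emph{multisum} is a series
\begin{equation}\label{multi}
\sum_{n\in\N^r}(-1)^{s\cdot n}q^{Q(n)}\prod_{i=1}^t(\pm q^{\alpha_i};q^{\beta_i})_{L_i(n)}^{\pm1}.
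\end{equation}
Here $s\in\Z^r$, the $\alpha_i,\beta_i$ are positive integers, and the $L_i$ are affine forms with coefficients in $\N$. The polynomial $Q$ is integer-valued, has degree at most two, and satisfies $Q(n)\geq c|n|-C$ on $\N^r$ for some $c>0$.

Let $\Hy$ be the $\Q(q)$-span of all multisums. It is a ring, and by Euler's expansions it contains every $(q^\alpha;q^\beta)_\infty^{\pm1}$. It also contains \eqref{stair}, the dilated sums of \cite{AAB}, the Andrews--Gordon series, and all Nahm sums once their exponents are made integral. Our main theorem is the following.

\begin{theo}\label{main}
Let $f\in\Hy$ have integer coefficients and constant term $1$, and define integers $a_n$ by $f=\prod_{n\geq1}(1-q^n)^{-a_n}$. The following are equivalent:
\begin{enumerate}
\item the sequence $(a_n)$ is eventually periodic,
\item $\limsup|a_n|^{1/n}\leq1$,
\item $f$ converges and has no zero in $|q|<1$.
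\end{enumerate}
\end{theo}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and we prove $(3)\Rightarrow(1)$. For polynomials this is Kronecker's theorem. The case of bounded exponents gives the answer to the question above.

\begin{cor}
Let a class of partitions, colored or not, have its generating function in $\Hy$. Suppose that, for all $n$, it has as many members of size $n$ as there are partitions of $n$ into parts from a set $S$. Then $S$ differs by a finite set from a union of residue classes to a single modulus.
\end{cor}

For example, no choice of $M,m,\mathcal R,\mathcal R_0$ in \eqref{stair} gives an identity with a non-periodic set of parts. We do not obtain an explicit bound on the modulus. Classes defined by arbitrary forbidden patterns are covered only when their generating function lies in $\Hy$.

Section \ref{s2} collects three analytic lemmas. Section \ref{s3} supplies a transformation law for multisums under $\tau\mapsto-1/\tau$. In Section \ref{s4} we use it to limit how small a multisum can be near the unit circle. In Section \ref{s5} we deduce that, if $f$ has no zero, then $f'/f$ is concentrated near roots of unity. Section \ref{s6} combines this with the integrality of the $a_n$.

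\section{Preliminaries}\label{s2}
\subsection{The setup}
We write $\e(z)=e^{2\pi iz}$, $q^a=\e(a\tau)$, $\tq^a=\e(-a/\tau)$ and $|\tau|^*=|\tau|+1/|\tau|$. The upper half-plane is $\HH$, and $\C'=\C\setminus(-\infty,0]$. The letters $c,C$ denote positive constants that may change from line to line.

A meromorphic function $w$ on $\C'$ is \emph{tame} if there is a polynomial $\Delta\neq0$ such that, with $\dd(\tau)=\Delta(q)\Delta(\tq)$, the function $\dd w$ is holomorphic and bounded by $\exp(C|\tau|^*)$ on $\re\tau>0$. Tame functions form a ring, which contains $\tau^{\pm1/2}$ and all rational functions of $q^{1/\ell}$ or of $\tq^{1/\ell}$.

A \emph{system} is a column $g$ of $d$ series in $\Z[[q]]$, linearly independent over $\C(q)$, such that on $\HH$
\begin{equation}\label{law}
|g(\tau)|\ll e^{C/\im\tau},\qquad g(-1/\tau)=W(\tau)g(\tau),
\end{equation}
for a matrix $W$ of tame functions.

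Discs are closed, and $\theta B$ is the disc $B$ dilated by $\theta$ about its center. For a holomorphic scalar or vector function $w\not\equiv0$, the \emph{oscillation} of $w$ on $B$ is
\[\os(w,B)=\log\max_B|w|-\frac1{\operatorname{area}B}\int_B\log|w|.\]
If $B'\subset B$ have comparable radii, then $\os(w,B')\ll\os(w,B)$. A M\"obius map of bounded distortion changes oscillations by a bounded factor. We often use the two-constants theorem: if $|w|\leq1$ on a domain and $|w|\leq e^{-M}$ on a subset, then $|w(z)|\leq e^{-\omega M}$, where $\omega$ is the harmonic measure of that subset at $z$.

\subsection{Technical lemmas}
\begin{lem}[\textbf{Oscillation}]\label{osc}
\leavevmode
\begin{enumerate}
\item Fix $\theta<1$, and let $B$ have radius $\rho$. Let $B_i\subset\theta B$ be discs of radii $\asymp\rho/j$, $j\geq1$, whose centers are real and $\gg\rho/j$ apart. Then $\sum_i\os(w,B_i)\ll\os(w,B)\log2j$. The mean of $\log|w|$ on each $B_i$ is at least $\log\max_B|w|-C\os(w,B)\log2j$.
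\item If the discs $K,K'$ lie in a domain $\Omega$, then $\os(w,K)\ll\log\sup_\Omega|w|-\log\max_{K'}|w|$, with a constant depending only on the shape of the configuration.
\item If $F$ has no zero on the disc $K$ of center $\sigma$ and radius $\rho$, then $\rho\,|F'/F(\sigma)|\ll\os(\Lambda F,K)+\os(\Lambda,K)$ for every holomorphic $\Lambda\not\equiv0$.
\end{enumerate}
\end{lem}

\begin{lem}[\textbf{Independence}]\label{ind}
The entries of a system $g$ are linearly independent over the meromorphic germs at any real point, and $W^{-1}$ is tame. If $\gamma\in\mathrm{SL}_2(\Z)$ and $\gamma0\neq\infty$, then $g\circ\gamma=Vg$ for a matrix $V$ of meromorphic germs at $0$.
\end{lem}

\begin{lem}[\textbf{Slowly growing solutions}]\label{slow}
Let $Y$ be holomorphic on $\HH$, and suppose that for large $|\tau|$
\begin{equation}\label{diff}
\sum_{l=0}^dm_l(\tau)Y(\tau+l)=0,
\end{equation}
where the $m_l$ are holomorphic at $\infty$ and not all zero. Suppose also that $\log|Y(\tau)|\leq|\tau|^{o(1)}$ for $\im\tau\geq1$. Then there is $c>0$ with the following property. For large $R$ there is a polynomial $Y_0$ with $\log|Y_0|\leq R^{o(1)}$ on $|\tau-R|\leq cR$, and with $|Y-Y_0|\leq\exp(-R^c)$ on the part of this disc where $\im\tau\geq R^{1-c}$.
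\end{lem}

\begin{proof}[Proof of Lemma \ref{osc}]
For (1), normalize $\rho=\max_B|w|=1$ and put $n=\os(w,B)$. The subharmonic function $\log|w|$ has $L^1$ norm $\ll n$. By the Riesz decomposition it equals $\int\log|z-\zeta|\,d\mu(\zeta)+v(z)$ on $\theta B$, where the mass of $\mu$, $|v|$ and $|\nabla v|$ are all $\ll n$. If $B_i$ has center $z_i$, then $\os(z-\zeta,B_i)\ll(1+j|z_i-\zeta|)^{-1}$, and the mean of $\log|z-\zeta|$ on $B_i$ is at least $-C\log 2j$. Integrating against $\mu$ and summing over $i$ gives (1).

Part (2) is the standard bound for the local $L^1$ norm of a negative subharmonic function in terms of its value at one point. For (3), the gradient of the harmonic function $\log|F|=\log|\Lambda F|-\log|\Lambda|$ is bounded by its mean deviation from any constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ind}]
Let $\mathbb M$ be the field of quotients of functions that are holomorphic and of exponential type on some right half-plane. It contains the tame functions. By Carleman's formula, the zeros $z$ of such a nonzero function satisfy $\sum_{|z|\leq R}\re(1/z)\ll\log R$ in a smaller half-plane. They therefore contain only finitely many progressions $z_0+\N$ that are distinct modulo $1$. So a nonconstant $1$-periodic element of $\mathbb M$ is a meromorphic function of $q\in\C^*$ that takes each value finitely often. By Picard's theorem it is rational in $q$.

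The space of $\mathbb M$-linear relations among the entries of $g$ is stable under $\tau\mapsto\tau+1$. Its reduced echelon basis is thus periodic, hence rational in $q$. So this space is zero. Conjugating \eqref{law} at $1/\bar\tau$ gives $g(\tau)=W^*(\tau)g(-1/\tau)$, where $W^*(\tau)=\overline{W(1/\bar\tau)}$ is tame. Hence $W^*W=1$.

A nontrivial relation over the germs at a real $x$ can now be moved to nearby points, to $x\pm1$, and to $-1/x$ if $x\neq0$. Euclid's algorithm moves it to $0$, where \eqref{law} turns it into a relation over $\mathbb M$. This is impossible. The same moves reduce the last assertion to the stabilizer of $0$, whose generator satisfies $g(\tau/(\tau+1))=W(\tau+1)g(\tau)$.
\end{proof}

From now on, for $\re\tau<0$ we replace $W(\tau)$ by $W(-1/\tau)^{-1}$. Then \eqref{law} still holds, and for a suitable $\dd$ the matrices $\dd W^{\pm1}$ are holomorphic and bounded by $\exp(C|\tau|^*)$ on $\re\tau\neq0$.

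\begin{proof}[Proof of Lemma \ref{slow}]
Taylor expansion turns \eqref{diff} into $\sum_k\mu_kY^{(k)}=0$, where the $\mu_k=\sum_lm_ll^k/k!$ are not all zero. Let $k_1=\min_k(k+\operatorname{ord}_\infty\mu_k)$, let $\kappa$ be the largest $k$ attaining it, and let $4c=1/(k_1+1)$. In the variable $z=\tau/R$, on $|z-1|\leq\frac12$, we get $\partial^\kappa Y=\sum_{k\neq\kappa}b_k\partial^kY$. Here $b_k\ll1$ for $k<\kappa$, and $b_k\ll C^kR^{-4c(k-\kappa)}/k!$ for $k>\kappa$.

Let $y_m$ be the Taylor coefficients of $Y$ at a point with $|z-1|\leq\frac14$ and $\im z\geq R^{-c}$. Cauchy's estimate gives $|y_m|\leq E(2R^c)^m$ with $\log E=R^{o(1)}$. For $\kappa\leq m\leq R^{2c}$ the equation gives
\[|y_m|\ll\sum_{i\geq1}4^i|y_{m-i}|+\sum_{i\geq1,\ l\geq0}(CR^{-2c})^i4^l|y_{m+i-l}|.\]
Let $m_0=\lceil R^c\rceil$. Define $\omega_0=1$, and let $\omega_{m+1}/\omega_m$ be a large constant $A$ for $m<m_0$ and $4R^c$ afterwards. Put $Z=\sup|y_m|/\omega_m<\infty$. The last inequality gives $|y_m|/\omega_m\leq Z/2$ in its range. Outside that range Cauchy's estimate gives $|y_m|/\omega_m\leq ER^C$. Hence $|y_m|\leq ER^CA^m$ for $m\leq m_0$, at all the points considered.

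Let $Y_0$ be the Taylor polynomial of degree $m_0-1$ at $z=1+iR^{-c}$. Taylor's formula with remainder proves the claim, after decreasing $c$.
\end{proof}

\section{A transformation law}\label{s3}
The only property of multisums that we use later is the following.

\begin{prop}\label{trans}
For $f\in\Hy$ there are positive integers $D,\ell$, a system $g$, and a scalar $\Lambda_0\neq0$ and a vector $w_0$, both polynomial in $q^{1/\ell}$, such that $\Lambda_0(\tau)f(\e(\tau/D))=w_0(\tau)\cdot g(\tau)$.
\end{prop}

Laws of this shape define holomorphic quantum modular forms \cite{GZ}. Garoufalidis and Wheeler \cite{GW} prove one for the generalized $q$-hypergeometric equation, and expect one for all proper $q$-hypergeometric sums. We need growth estimates as well, so we give a full proof. The use of integrals of Faddeev's function follows \cite{GK,GW}, and the choice of contour follows \cite{AK}.

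\subsection{Recurrences}
Multiply the summand of \eqref{multi} by $\prod_j(q;q)_{n_j}/(q;q)_{n_j}$. Write each finite product, other than these $r$ denominators, as $(z;p)_L=(z;p)_\infty/(zp^L;p)_\infty$, and expand by Euler's identities. Each new summation variable $m$ adds at least $m$ to the exponent of $q$. The identity $(x;q^\beta)_\infty=\prod_{0\leq i<D/\beta}(xq^{\beta i};q^D)_\infty$ then brings all denominators to a common base $q^D$. So $f(q^{1/D})$ is a $\Q(q^{1/D})$-combination of values at points $u=s/2+\tau s'$, $s'\in\Q^r$, of series
\[\Na(u;\tau)=\sum_{n\in\N^r}\frac{q^{n\cdot An/2}\,\e(n\cdot u)}{\prod_j(q;q)_{n_j}}.\]
Here $A$ is rational and symmetric, and $n\cdot An\geq0$ on $\N^r$. The series converges when all $\im u_j>0$, near the given point, and on the convex hull of these sets.

Let $A_j$ be the columns of $A$, let $\one_j$ be the unit vectors, and let $\one=\sum\one_j$. Choose a multiple $\ell$ of $12D$ such that $\ell A/12$ and $\ell s'$ are integral, and put $L=\ell^{-1}\Z^r$. For $k\in L$ let $T^k$ be the shift $u\mapsto u+\tau k$. Set $x_j=\e(u_j)$, $T_j=T^{\one_j}$ and $U_j=q^{A_{jj}/2}x_jT^{A_j}$. The operators $T_i,U_i$ commute with $T_j,U_j$ for $i\neq j$, and $(1-T_j-U_j)\Na=0$.

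\begin{lem}[\textbf{Reduction of shifts}]\label{red}
There are finite sets $0\in\K\subset L$ and $\V\subset\Z^r\setminus\{0\}$ with the following property. Modulo the left ideal generated by the $1-T_j-U_j$, each $T^k$, multiplied on the left by a product of binomials $1\pm q^ax^v$ with $v\in\V$, is a $\Z[q^{\pm1/\ell},x^{\pm1}]$-combination of the $T^{k'}$, $k'\in\K$.
\end{lem}
\begin{proof}
Fix a unit vector $\nu$ and give $T^k$ the degree $\nu\cdot k$. The operators $1,T_j,U_j$ have degrees $0,\nu_j,(A\nu)_j$. If for some $j$ the largest of these occurs once, division by that term shows that $1$ is congruent to terms of negative degree.

Otherwise, choose $v\neq0$, with $v$ and $Av$ integral, satisfying the same equalities among $0,v_j,(Av)_j$ as $\nu$ does. Up to a power of $q$, each $U_j^{v_j}T_j^{-(Av)_j}$ is then either $1$ or a power of one of $T_j$, $U_j$, $T_j^{-1}U_j$, which has degree $0$ and is congruent to $\pm1$ plus terms of negative degree. The product of these operators over $j$ is $x^v$ times a power of $q$. So some $1\pm q^ax^v$ is congruent to terms of negative degree.

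By compactness, finitely many such congruences serve for all $\nu$, with degrees at most $-c$. For large $|k|$, take the one for $\nu=k/|k|$ and multiply it on the left by $T^k$. This reduces $T^k$ to strictly shorter shifts, and we conclude by induction.
\end{proof}
In particular, $\Na$ extends meromorphically to $\C^r\times\HH$.

\subsection{An integral}
For $\tau\in\C'$ put $b=\sqrt\tau$ and $\vartheta=\re(b+1/b)>0$. Faddeev's function \cite{Fa,AK} is defined for $|\im z|<\vartheta/2$ by
\[\log\Phi_b(z)=\int_{\R+i0}\frac{e^{-2izt}\,dt}{4t\sinh(bt)\sinh(t/b)}.\]
We use the following known facts. It extends meromorphically, $\Phi_b=\Phi_{1/b}$, and $\Phi_b(z)\Phi_b(-z)=e^{\pi iz^2}\e((\tau+1/\tau)/24)$. For $\tau\in\HH$,
\[\psi(v):=\Phi_b\Bigl(-\frac{iv}b-\frac i2\Bigl(b+\frac1b\Bigr)\Bigr)^{-1}=\frac{(\tq\,\e(-v/\tau);\tq)_\infty}{(\e(-v);q)_\infty}.\]
Thus $\psi$ has its poles on $\N+\N\tau$, and
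\begin{equation}\label{psi}
\psi(v-1)=(1-\e(-v/\tau))\psi(v),\qquad\psi(v-\tau)=(1-\e(-v))\psi(v).
\end{equation}

On closed subsectors of $\C'$ we have $\log\Phi_b(z)\ll|\tau|^*$ for $\re z\leq0$ and $|\im z|\leq2\vartheta/5$. Indeed, we may assume $|b|\geq1$ and integrate along $\im t=\re(1/b)$, where the integrand is $\ll|b|^2e^{-\vartheta|t|/5}/|t|$ and also $\ll(|t|^{-1}+|b||t|^{-2})e^{-\vartheta|t|/5}$. The second bound integrates to $O(|b|^2)$. The inversion formula covers $\re z\geq0$.

Put $p=(\one+A\one)/6\in L$ and $u_c=-(1+\tau)p$, and define
\[Z(u;\tau)=\int\prod_j\psi(v_j)\;\e\Bigl(\frac{u\cdot v-v\cdot Av/2}\tau\Bigr)dv,\qquad v=-\frac{1+\tau}6\one+ibw,\quad w\in\R^r.\]
By these bounds, at $u=u_c$ the integrand decays like $\prod_je^{-\pi\vartheta|w_j|/3}$. So $Z$ is holomorphic in the \emph{window} $\|\re((u-u_c)/b)\|_\infty<\vartheta/12$. There, for $\re\tau\geq0$,
\begin{equation}\label{Zb}
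\log|Z|\leq C|\tau|^*+C(1+1/|\tau|)|u|.
\end{equation}
A change of variables gives $Z(u;\tau)=\tau^rZ(u/\tau;1/\tau)$.

Since $\re(1/b)=\vartheta/(1+|\tau|)$, fixed real shifts are small compared with the window when $|\tau|$ is large. Then \eqref{psi} and a shift of the contour give
\begin{equation}\label{Z1}
Z(u)=Z(u-\one_j)+\e\bigl((u_j-A_{jj}/2)/\tau\bigr)Z(u-A_j).
\end{equation}
These are the recurrences of Lemma \ref{red}, with $\tq$, $\tilde x=\e(u/\tau)$ and $u\mapsto u-k$ in place of $q$, $x$ and $T^k$. Hence $\mathbf Z(u)=(Z(u-k))_{k\in\K}$ satisfies
\begin{equation}\label{step}
\mathbf Z(u)=M_\mu(\tilde x,\tq)\,\mathbf Z(u-\mu),\qquad\mu=\pm\one_j/\ell,
\end{equation}
where the denominators of $M_\mu$ are products of binomials $1\pm\tq^a\tilde x^v$. For large $|\tau|$ this continues $Z$ to all $u$, one coordinate at a time.

For the other $\tau$ we use Hartogs' argument. Take a domain $\Omega\Subset\C'$ containing a disc $\Omega_0$ on which $|\tau|$ is large. For any $\rho$, some product $E$ of binomials makes $EZ$ holomorphic for $\tau\in\Omega_0$ and $\|u-u_c\|_\infty\leq\rho$. The Taylor coefficients of degree $m$ of $EZ$ at $u_c$ are holomorphic on $\Omega$. They are $\ll\rho_0^{-m}$ there, with $\rho_0$ independent of $\rho$, and $\ll\rho^{-m}$ on $\Omega_0$. On a given compact subset of $\Omega$ they are therefore $\ll(\rho^\omega\rho_0^{1-\omega})^{-m}$, with $\omega>0$ independent of $\rho$. So $Z$ is meromorphic on $\C^r\times\C'$, and on each compact set its denominator is a product of binomials. Now \eqref{Z1} holds everywhere, and by symmetry so does
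\begin{equation}\label{Z2}
Z(u)=Z(u-\tau\one_j)+\e(u_j-\tau A_{jj}/2)Z(u-\tau A_j).
\end{equation}

\subsection{A bilinear identity}
For $k\in L$ let $X(k)$ be the part of the sum $\Na(u+\tau k)$ over the $n$ with $An+k\in\Z^r$. It is a finite combination of the $\Na(u+a+\tau k)$, $a\in L$. Let the operators act on functions of $k$ by
\[T_jX(k)=X(k+\one_j),\qquad U_jX(k)=\e(u_j+\tau k_j+\tau A_{jj}/2)X(k+A_j).\]
Then $X=T_jX+U_jX$. By \eqref{Z2}, $k\mapsto Z(u+\tau k)$ satisfies the transposed equations.

For $S\subset\{1,\dots,r\}$ consider the singular cube in $\R^r$ based at $k$ whose $j$th edge is $A_j$ for $j\in S$ and $\one_j$ otherwise. Give it the weight
\[Z(u+\tau k)\cdot\Bigl(\prod_{j\in S}U_j\prod_{j\notin S}T_j\,X\Bigr)(k).\]
A face omitting the $j$th edge is the bottom of two cubes and the top of two cubes. The $j$th equation for $X$ and the $j$th equation for $Z$ show that the two total weights agree. So the weighted cubes form a locally finite cycle, and its degree $\mathsf D(u)$ is the same at every generic point of $\R^r$. This degree is a finite signed sum of weights. We claim that
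\begin{equation}\label{bil}
\mathsf D(u)=\Bigl(-\frac{(\tq;\tq)_\infty}{(q;q)_\infty}\Bigr)^r\,\Na\Bigl(\frac u\tau;-\frac1\tau\Bigr),\qquad\text{where}\quad\frac{(\tq;\tq)_\infty}{(q;q)_\infty}=\sqrt{\frac\tau i}\;\e\Bigl(\frac{\tau+1/\tau}{24}\Bigr).
\end{equation}

Replacing $u$ by $u+\tau\one_j$ translates the cycle, so $\mathsf D$ is a function of $\tilde x$. The second factor of each weight is invariant under $u\mapsto u-\one_j$, and is multiplied by $\e(k_j)$ under $u\mapsto u-A_j$. So each weight, and hence $\mathsf D$, satisfies \eqref{Z1}.

It suffices to prove \eqref{bil} for small $\tau\in\HH$. Fixed shifts by $\tau k$ then fit in the window, and $\mathsf D$ is holomorphic when all $\tilde x_j$ are small and nonzero. By \eqref{Z1} its Laurent coefficients satisfy
\[(1-\tq^{n_j})d_n=\tq^{A_j\cdot n-A_{jj}/2}d_{n-\one_j}.\]
They therefore vanish outside $\N^r$, and $\mathsf D=d_0\,\Na(u/\tau;-1/\tau)$.

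To find $d_0$, put $u=u_c+ib(R\one+t)$, average against $e^{-\pi|t|^2}dt$ over $\|t\|_\infty\leq R/2$, and let $R\to\infty$. By \eqref{Zb} we may truncate the series $X$ at a fixed degree in $x$, and then integrate over all $t\in\R^r$. Consider a term $x^nZ(u+\tau k)$. The averaging inserts the factor $\exp(\pi\sum_j(bn_j+v_j/b)^2)$ in the integral for $Z$, and this factor has Gaussian decay. We may then push each contour just beyond the pole $v_j=0$, since $\psi$ grows at most exponentially there by \eqref{psi}. As $R\to\infty$ only the residue at $v=0$ survives, and the factor $x^n$ tends to $0$ unless $n=0$. A term with $n=0$ occurs only for $S=\emptyset$ and $k\in\Z^r$, and exactly one such cube covers a generic point. Thus $d_0=(-2\pi i\operatorname{Res}_0\psi)^r$, which proves \eqref{bil}.

\subsection{Proof of Proposition \ref{trans}}
Fix $\nu\in\Z_{>0}^r$ with $v\cdot\nu\neq0$ for all $v\in\V$. We first show that, for $k,k'$ in a fixed finite subset of $L$ and $m$ a large integer, the function $Z(u)$ at
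\[u=\tau(m\nu+k')-(m\nu+k)+z\nu\]
is regular at $z=0$ and has tame Taylor coefficients in $z$.

Let $\re\tau\geq0$ and let $|\tau|$ be large. Put $\lambda=m\nu+k'+p$, and take an integer $J=|\tau|+O(1)$. Then $u-J\lambda$ lies well inside the window. Pass from $u$ to $u-\lambda$ by steps \eqref{step} that stay within bounded distance of the segment, and repeat this $J$ times. Along the way $\tilde x^{\pm1}$ is bounded. So, by \eqref{Zb}, $Z(u)$ has a numerator bounded by $e^{C|\tau|}$ and the denominator
\[\prod_i\prod_{0\leq j<J}\Bigl(1-\e\Bigl(\theta_i-\frac{c_ij+c_i'-z\,v_i\cdot\nu}\tau\Bigr)\Bigr).\]
Here $i$ runs over a finite set independent of $\tau$, and $\theta_i,c_i,c_i'$ are rational. As $m$ is large, $c_i$ and $c_i'$ are nonzero and have the sign of $v_i\cdot\nu$.

Each factor is $\gg\prod_l|(\theta_i-l)\tau-c_ij-c_i'+O(z)|/|\tau|$, where $l$ runs over a bounded set of integers. At $z=0$ these linear forms vanish only on a fixed lattice $\Z/\ell'$, and boundedly many vanish at any one point. At a fixed distance from this lattice, and for small $z$, each product over $j$ is at least $c^JJ!/|\tau|^J\geq e^{-C|\tau|}$. By Cauchy's estimate and the maximum principle, each Taylor coefficient times a power of $1-q^{\ell'}$ is holomorphic and bounded by $e^{C|\tau|}$.

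The symmetry $\tau\mapsto1/\tau$, which replaces $\nu$ by $-\nu$ in this argument, treats small $|\tau|$. On the remaining compact range, the binomial denominators of $Z$ give denominators that are polynomials in $\tq^{1/\ell}$. This proves tameness.

Now consider the Taylor coefficients of order at most $t$ of
\[\Na(a+\tau(m\nu+k)+z\nu;\tau),\qquad a\in L/\Z^r,\quad k\in\K.\]
By \eqref{bil} and what we have just proved, their values at $-1/\tau$ are tame combinations of similar coefficients, with $k$ in a larger finite set independent of $m$. Lemma \ref{red} brings $k$ back to $\K$, and for large $m$ its binomials do not vanish identically at $z=0$. Lemma \ref{red} also expresses $\Na(s/2+\tau s'+z\nu)$ through these functions, with a pole of finite order in $z$. So for large $t$ the value $\Na(s/2+\tau s')$ lies in the $\C(q^{1/\ell})$-span of the coefficients.

By finite Fourier inversion in $a$, this span is generated by the series
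\[\sum_{n\equiv n_0\bmod\ell}(n\cdot\nu)^i\,\frac{q^{n\cdot An/2+n\cdot(m\nu+k)}}{\prod_j(q;q)_{n_j}},\qquad i\leq t,\quad k\in\K.\]
Each is a fractional power of $q$ times an element of $\Z[[q]]$ bounded by $Ce^{C/\im\tau}$. Collect these elements for all the sums occurring in $f$. A maximal $\C(q)$-independent subset is the required system.\qed

\section{Oscillation near the real axis}\label{s4}
Fix a system $g$. For $\sigma\in\HH$ let $B(\sigma)$ be the disc of center $\re\sigma$ and radius $8\im\sigma$. Let $K(\sigma)$ be the disc of center $\sigma$ and radius $\frac12\im\sigma$. For a reduced fraction $r=a/h$ put
\[R_r(\sigma)=\frac1{h^2|\sigma-r|},\qquad\Psi(\sigma)=\log^2\Bigl(2+\frac1{\im\sigma}\Bigr)+\sum_{R_r(\sigma)\geq1}R_r(\sigma),\qquad I(\sigma)=\max_{\gamma\in\mathrm{SL}_2(\Z)}\im\gamma\sigma.\]
The sum has boundedly many terms in each dyadic range of $h$. Integrating term by term gives $\int_0^1\Psi(x+iy)\,dx\ll\log^2(2+1/y)$.

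This section proves that a combination of the entries of $g$ oscillates little more than its coefficients do. It is essential later that the exponent is close to $1$.

\begin{prop}\label{local}
Let $\ep>0$. If $w\not\equiv0$ is holomorphic on $B(\sigma)$, then
\[\os(w\cdot g,K(\sigma))\ll_\ep I(\sigma)\Bigl(1+\frac{\os(w,B(\sigma))+\Psi(\sigma)}{I(\sigma)}\Bigr)^{1+\ep}.\]
\end{prop}

\subsection{Large discs}
\begin{lem}[\textbf{Lower bound}]\label{low}
Let $B=B(\sigma)$ have radius $\rho\gg1$, and let $n=\os(w,B)$. Then
\[M(w):=\log\max_B|w|-\log\max_{K(\sigma)}|w\cdot g|\leq C_\ep\,\rho\,(1+n/\rho)^{1+\ep}.\]
\end{lem}
\begin{proof}
We normalize $\max_B|w|=1$, and we may assume $M(w)\geq0$.

\textbf{Step 1:} $\sigma=10+i$. Let $m(n)$ be the supremum of $M(w)$ over $\os(w,B)\leq n$. It is finite, by Montel's theorem and Lemma \ref{ind}.

Consecutive Farey fractions $b/d<a/c$ of order $Q$ in $[10,11]$ give $\gg Q^2$ matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $|c\tau+d|\asymp Q$ on $B$. The discs $\gamma B\subset\frac12B$ are disjoint and have radii $\asymp Q^{-2}$. By Lemma \ref{osc}, one of them has $\os(w,\gamma B)\ll nQ^{-2}\log Q$.

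This $\gamma$ is a word in $\tau+1$ and $\tau/(\tau+1)$. Hence $\Lambda\,(g\circ\gamma)=Vg$, with $\Lambda$ and $V$ holomorphic on $B$ and $\Lambda\det V\not\equiv0$. For $w'=(w\circ\gamma)V$ we obtain
\[\os(w',B)\leq C_0nQ^{-2}\log Q+C_Q,\qquad\log\max_B|w'|\geq-C_Q(n+1).\]
The set $\gamma K(\sigma)$ lies at height $\gg Q^{-2}$. Apply the two-constants theorem in the part of $B$ above half that height. It gives $\log|w\cdot g|\leq C_Q-c_0Q^{-2}M(w)$ on $\gamma K(\sigma)$. The constants $c_0,C_0$ do not depend on $Q$. So for large $n$
\[m(n)\leq c_0^{-1}Q^2\,m(\kappa n)+C_Qn,\qquad\kappa=2C_0Q^{-2}\log Q.\]
Choose $Q$ with $c_0^{-1}Q^2\kappa^{1+\ep}\leq\frac12$. Induction gives $m(n)\ll(1+n)^{1+\ep}$.

\textbf{Step 2:} two consequences. For a general $\sigma$, the disc $\frac12B$ contains $\gamma B(10+i)$ for an integer translate $\gamma$ of one of finitely many of the matrices above. The relevant harmonic measure is now $\gg1/\rho$. The same transfer gives
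\begin{equation}\label{crude}
M(w)\ll\rho\bigl((1+n)\log(2+\rho)\bigr)^{1+\ep}.
\end{equation}
Next, let $P=\sum_{|j|\leq E}P_jq^j$ with $E\geq1$. Its oscillation on $B(10+i)$ is $\ll E$. Step 1 and the three-circles theorem give, for $y\geq2$,
\begin{equation}\label{poly}
\max_{\im\tau=y}|P\cdot g|\geq\exp(-CE^{1+\ep}y)\max_j|P_j|.
\end{equation}

\textbf{Step 3:} the general case. Replace $n$ by $n+\rho$. Let $\lambda$ be a large constant, and let $\eta=c_1(\lambda n/\rho)^{-\ep}$ with $c_1$ small. If $\eta\rho<2$, then \eqref{crude} gives the result with $\ep$ replaced by a multiple of itself. Otherwise we show that $\eta M(w)\leq C\lambda n$, which is the claim. Suppose not. The constants below do not depend on $\lambda$.

Let $x=\re\sigma$, let $w_1$ be the Taylor polynomial of $w$ at $x$ of degree $\lfloor\lambda n\rfloor$, and put
\[X(\tau)=w_1(\tau)\exp\bigl(-\lambda n(\tau-x)^2/\rho^2\bigr).\]
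Shifting the line of integration by $\pm i\rho$ gives $|\widehat X(\xi)|\leq\exp(C\lambda n-2\pi|\xi|\rho)$. For $0\leq\xi\leq1$, Poisson summation gives
\[U(\tau):=\sum_{k\in\Z}X(\tau+k)\,\e(-\xi(\tau+k))=\sum_{j\in\Z}\widehat X(\xi+j)q^j.\]
On $\im\tau=\eta\rho$ we have $|U\cdot g|\leq e^{-c\lambda n}$. Indeed, $g$ is periodic, and the terms with $|\re\tau+k-x|\geq\rho/2$ are small because of the Gaussian. For the other terms, $|w-w_1|\ll(3/4)^{\lambda n}$, and $|w\cdot g|\ll e^{-c\eta M(w)}$ by the two-constants theorem.

The same bound holds for the truncation of $U$ to $|j|\leq E=C\lambda n/\rho$. Since $E^{1+\ep}\eta\rho\ll c_1\lambda n$, inequality \eqref{poly} shows that its coefficients are at most $e^{-c\lambda n}$. By Fourier inversion, $|X|\leq e^{-c\lambda n}$ on $\R$. Thus $|w|\leq e^{-c\lambda n}$ on a real segment of length $c\rho$ about $x$, and then on $\frac12B$. For large $\lambda$ this contradicts $\os(w,B)\leq n$.
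\end{proof}

\subsection{Small discs}
\begin{lem}[\textbf{Transport}]\label{move}
Let $B=B(\sigma)$. There is $\gamma\in\mathrm{SL}_2(\Z)$, of bounded distortion on $B$, such that $\gamma B$ has radius $\rho$ and center within $10\rho$ of $0$, and the following hold.
\begin{enumerate}
\item We have $\Lambda g=V(g\circ\gamma)$, with $\Lambda$ and $V$ holomorphic on $B$. The maxima of $\log|\Lambda|$ and $\log\|V\|$, and the means of $-\log|\Lambda|$ and $\log\|V^{-1}\|$, are at most $C\Psi(\sigma)$. Fractions lying in $B$ may here be omitted from $\Psi(\sigma)$.
\item We have $I(\sigma)\asymp\max(\rho,1/\rho)$. If $\rho\leq1$, then $|\sigma-\gamma^{-1}0|\ll\im\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Translate the disc so that its center lies in $[-\frac12,\frac12]$. Stop if the center is within ten radii of $0$. Otherwise apply $-1/\tau$ and repeat. The ratio of the radius to the modulus of the center grows by a factor of at least $4$ at each step. So there are $\ll\log(2+1/\im\sigma)$ steps, and the total distortion is bounded.

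Let $\gamma_l$ be the composite map just after the $l$th inversion, and let $r_l$ be its pole. The $r_l$ lie outside $B$, and they are distinct because the radii increase. All translations after the first have size at least $2$, so $|\gamma_l\infty|\leq1$. Hence $|\gamma_l|\ll1+R_{r_l}(\sigma)$ on $B$. Let $\Lambda$ and $V$ be the products of the $\dd\circ\gamma_l$ and of the $(\dd W)\circ\gamma_l$. Factoring $\Delta$ shows that the mean of $-\log|\dd\circ\gamma_l|$ is $\ll R_{r_l}(\sigma)+\log(2+1/\im\sigma)$. This gives (1).

For (2), note that $\im\gamma\sigma\asymp\rho$ and $|\gamma\sigma|\ll\rho$. If $\rho\leq1$, the map $\gamma'=-1/\gamma$ has $\im\gamma'\sigma\asymp|\gamma'\sigma|\asymp1/\rho$ and $|\gamma'\infty|\leq1$. Finally, $|\sigma-\gamma^{-1}0|/\im\sigma=|\gamma'\sigma-\gamma'\infty|/\im\gamma'\sigma$.
\end{proof}

When $I(\sigma)$ is large, the maps attaining it have a common pole, which we call the \emph{cusp} of $\sigma$. It is $\gamma^{-1}\infty$ if $\rho>1$, and $\gamma^{-1}0$ otherwise.

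\begin{proof}[Proof of Proposition \ref{local}]
By Lemma \ref{move} we may replace $B(\sigma)$ by $\gamma B(\sigma)$ and $w$ by $(wV)\circ\gamma^{-1}$. The new oscillation is $\ll n:=\os(w,B(\sigma))+\Psi(\sigma)$. Normalize $\max|w|=1$, and put $I=I(\sigma)$. At heights $\gg\rho$ we have $\log|w\cdot g|\leq CI$. By Lemma \ref{osc}(2), it suffices to find a point at such a height, well inside the disc, where $\log|w\cdot g|\geq-CI(1+n/I)^{1+\ep}$.

If $\rho\geq1$, Lemma \ref{low} provides one. If $\rho<1$, take a subdisc with real center and radius $\rho/100$, at distance at least $\rho/5$ from $0$. The map $-1/\tau$ sends it to a disc of radius $\asymp I$. Multiplication by $\dd W$ changes the maximum and the mean of $\log|w|$ by $O(I)$, and Lemma \ref{low} applies again.
\end{proof}

\section{The logarithmic derivative}\label{s5}
From now on $f$ satisfies condition (3) of Theorem \ref{main}. With the notation of Proposition \ref{trans}, put $F(\tau)=f(\e(\tau/D))$, $\LL(q)=qf'(q)/f(q)$, and
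\[\varphi_N(x)=N^{-1}\bigl|\LL(\e(x+i/N))\bigr|,\qquad x\in\R/\Z.\]

\begin{prop}\label{maj}
Let $0<\eta<\frac1{10}$, and let $\ep$ be small in terms of $\eta$. For $N\geq1$,
\[\varphi_N\ll N^{2\eta}+\varphi_N^\flat+\sum_{H,J}\varphi_{N,H,J},\]
where $H,J$ run over the powers of $2$ with $H^2J\ll N$, all terms are nonnegative, and:
\begin{enumerate}
\item $\varphi_N^\flat\leq N$ and $\int\varphi_N^\flat\leq N^{-\eta/2}$;
\item $\varphi_{N,H,J}$ is supported within $CJ/N$ of the fractions $a/(Dh)$ with $H\leq h<2H$;
\item $\varphi_{N,H,J}\leq(HJ)^\ep N/(H^2J)$ and $\int\varphi_{N,H,J}\leq(HJ)^\ep/J$.
\end{enumerate}
In particular, $\varphi_N\ll N$.
\end{prop}
\begin{proof}
We may assume that $N$ is large. We must bound $\varphi(\sigma)=\im\sigma\,|F'/F(\sigma)|$ on the line $\im\sigma=D/N$. This expression is invariant under real M\"obius changes of variable. Suppose that $\Lambda\,(F\circ\gamma^{-1})=w\cdot g$, where $\Lambda$ and $w$ have oscillation at most $n$ on $B(\gamma\sigma)$. Since $F$ has no zero, Lemma \ref{osc}(3) and Proposition \ref{local} give
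\begin{equation}\label{key}
\varphi(\sigma)\ll I(\sigma)\Bigl(1+\frac{n+\Psi(\gamma\sigma)}{I(\sigma)}\Bigr)^{1+\ep}.
\end{equation}
With $\gamma=1$ we can use $\Lambda_0,w_0$, and then $n\ll1$. So $\varphi(\sigma)\ll N^{2\eta}$ if all $R_r(\sigma)\leq N^\eta$.

For the other $\sigma$, let $r=a/h$ maximize $R_r(\sigma)$. Group these points according to $r$ and to the dyadic size $J$ of $|\sigma-r|/\im\sigma$. In one group,
\[R_r(\sigma)\asymp R:=N/(h^2J)\gg N^\eta.\]
Let $\sigma^*$ have the real part of a point of the group and height $\asymp J/N$. For $r'=a'/h'\neq r$, maximality and $|r-r'|\geq1/(hh')$ give $R_{r'}(\sigma^*)\ll\min(R,h)$. Therefore
\[\Psi(\sigma^*)\ll R+\min(R,h)\log N\ll Rh^\ep,\]
as one sees by separating the cases $h\leq N^{\eta/2}$ and $h>N^{\eta/2}$. Also $I(\sigma^*)\asymp R$, with cusp $r$. If $J$ is bounded, \eqref{key} with $\gamma=1$ gives $\varphi\ll Rh^{2\ep}$ on the group.

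Let $J$ be large. Cover the group by the central parts of boundedly many discs $B(\sigma^*)$ with $\im\sigma^*=cJ/N$, and transport each by Lemma \ref{move}. For small $c$, part (2) of that lemma excludes a small image, so $\gamma B(\sigma^*)$ has radius $\asymp R$. On it we get a pair $\Lambda,w$ with oscillations $\ll Rh^\ep$. Cut the line into cells of length $1/N$, of which $\ll J$ meet the group. For $\sigma$ in the $i$th cell we have $\im\gamma\sigma\asymp R/J$, and by Lemma \ref{osc} we can use in \eqref{key} a number $n=n_i$ with
\[\sum_in_i\ll Rh^\ep\log J.\]

If $J\leq R$, then $I(\sigma)\asymp R/J$ and $\Psi(\gamma\sigma)\ll1$. By \eqref{key}, the maxima of $\varphi$ on the cells add up to $\ll R(hJ)^{C\ep}$. There are $\ll H^2$ relevant fractions with $H\leq h<2H$. After renaming $\ep$, these groups and those with bounded $J$ give the functions $\varphi_{N,H,J}$.

If $J>R$, then $I(\sigma)\ll\Psi(\gamma\sigma)$, and so $\varphi(\sigma)\ll N^{C\ep}(n_i+\Psi(\gamma\sigma))$. This is $\ll N$, because $R\ll N^{1/2}$ and $\Psi(\gamma\sigma)\ll(J/R)\log^2N\ll N^{1-\eta}$. Its integral over the group is $\ll N^{C\ep}J/N$, by the bounds for $\sum n_i$ and for the mean of $\Psi$. The lengths $J/N=1/(h^2R)$ of all groups add up to $\ll N^{-\eta}\log N$. So these groups give $\varphi_N^\flat$.
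\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}
We show that $(a_n)$ is periodic outside a set of density zero, then outside a very sparse set, and then outside a finite set. For a sequence $b$ put $\omega(s)=se^{-2\pi s}$ and
\[\widehat b_N(x)=\sum_{n\geq1}b_n\,\omega(n/N)\,\e(nx),\qquad\|b\|^2=\limsup_{N\to\infty}\frac1N\sum_{n\leq N}|b_n|^2.\]

\subsection{Approximation by periodic sequences}
M\"obius inversion gives
\begin{equation}\label{mob}
\sum_nna_nq^n=\sum_k\mu(k)\LL(q^k),\qquad\text{so}\qquad|\widehat a_N(x)|\leq\sum_kk^{-1}\varphi_{N/k}(kx).
\end{equation}
The bound $\varphi_M\ll M$ also holds for $M<1$, so the terms with $k\geq N^{1-\eta}$ contribute $\ll N^\eta$. We apply Proposition \ref{maj} to the others, grouped in ranges $K\leq k<2K$. This gives
\begin{equation}\label{dec}
|\widehat a_N|\ll N^{2\eta}+\theta^\flat+\sum_{K,H,J}\theta_{K,H,J},\qquad\theta_{K,H,J}(x)=\sum_kk^{-1}\varphi_{N/k,H,J}(kx),
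\end{equation}
with $\theta^\flat\ll N$ and $\int\th^{}\!\!\theta^\flat\ll N^{-\eta^2/3}$.

Let $\mathfrak M_X$ be the set of points within $CX/N$ of a fraction with denominator at most $4DX^2$. It has measure $\ll X^5/N$, and it contains the support of $\theta_{K,H,J}$ when $K,H,J\leq X$. By Proposition \ref{maj}(3), $\int\theta_{K,H,J}^2\ll(HJ)^{2\ep}N/(KH^2J^2)$. Hence
\begin{equation}\label{tail}
\sum_{n\leq N}a_n^2\ll N,\qquad\int_{x\notin\math fr{M}_X}|\widehat a_N|^2\ll N/X+o(N).
\end{equation}

Take $\gamma$ with $\gamma0\neq\infty$, and let $Y(\tau)=F(\gamma(-1/\tau))$. By Lemma \ref{ind}, the $d+1$ functions $Y(\tau+l)$ satisfy a relation \eqref{diff}. In closed subsectors of $\HH$ the bound $\varphi_N\ll N$ gives $Y'/Y\ll1$ as $\tau\to\infty$, and hence $(Y'/Y)'\to0$. Normalize the $m_l$ so that they do not all vanish at $\infty$. Dividing \eqref{diff} by $Y$ gives $\sum_lm_l(\infty)e^{lY'/Y}\to0$. The cluster set of $Y'/Y$ is thus connected and discrete, so $Y'/Y$ has a limit.

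Consequently $t^2\LL(\zeta e^{-t})$ has a nontangential limit as $t\to0$, for every root of unity $\zeta$. By \eqref{mob} and dominated convergence, $t^2\sum na_n\zeta^ne^{-nt}$ has a nontangential limit $A(\zeta)$.

Put $\alpha_n=\sum A(\zeta)\zeta^{-n}$, summed over the $\zeta$ of order at most $4DX^2$. Then $\widehat a_N-\widehat\alpha_N=o(N)$ within any fixed multiple of $1/N$ of the corresponding fractions. If this multiple is large, then $N^{-1}\int|\widehat\alpha_N|^2$ over the remaining set is small. By \eqref{tail} and Parseval's identity, $\|a-\alpha\|^2\ll1/X$. Thus \emph{$a$ is a limit of periodic sequences for the seminorm $\|\cdot\|$.}

\subsection{A gap principle}
We now use integrality. The use of moments of a truncated divisor function in the next proof goes back to Bourgain \cite{Bo}.

\begin{lem}[\textbf{Small density implies sparsity}]\label{gap}
For $0<\eta<\frac1{10}$ there is $\beta_0>0$, depending only on $f$ and $\eta$, with the following property. Let $b_n=a_n$, or let $b_n=a_n-a_{n-m}$ for some $m$, where $a_n=0$ for $n\leq0$. If $\|b\|^2<\beta_0$, then $\sum_{n\leq N}b_n^2\ll N^{5\eta}$.
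\end{lem}
\begin{proof}
Put $S(N)=\sum_{n\leq N}b_n^2$, and suppose that $S(N)/N^{5\eta}$ is unbounded. Maximize $S(N)/(N^{5\eta}+\lambda N^2)$ and let $\lambda\to0$. This gives a sequence $N\to\infty$ along which $S:=S(N)$ satisfies $S/N^{5\eta}\to\infty$ and $S(tN)\leq\max(t^{5\eta},t^2)S$. Since the $b_n$ are integers,
\[\int|\widehat b_N|^2\asymp S,\qquad|\widehat b_N|\ll S.\]
Let $\beta=S/N<\beta_0$ and $X=\beta^{-1/10}$. The integral of $|\widehat b_N|^2$ over $\mathfrak M_X$ is $\ll X^5S^2/N=\beta^{1/2}S$.

Outside $\mathfrak M_X$ we bound one factor $|\widehat b_N|$ by $2|\widehat a_N|$, up to an error of $L^2$ norm $O(m/\sqrt N)$, and use \eqref{dec}. We get
\begin{equation}\label{S}
S\ll\beta^{1/2}S+o(S)+\sum_{\max(K,H,J)>X}\int\theta_{K,H,J}\,|\widehat b_N|.
\end{equation}
Each of the last integrals is $\ll(HJ)^\ep S/J$. It is also $\ll(HJ)^\ep$ times the average, over $K\leq k<2K$ and $H\leq h<2H$, of
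\[\sup_x\frac1{Dkh}\sum_{a\bmod Dkh}\Bigl|\widehat b_N\Bigl(x+\frac a{Dkh}\Bigr)\Bigr|\leq\Bigl(\sum_{kh\mid n-n'}|b_nb_{n'}|\,\omega(n/N)\,\omega(n'/N)\Bigr)^{1/2}.\]

Let $\delta(l)$ count the pairs $(k,h)$ with $kh\mid l$. For a fixed integer $p\geq2$, expanding the power and counting common multiples gives $\sum_{1\leq l\leq M}\delta(l)^p\ll M(\log2KH)^{C_p}$. By H\"older's inequality and integrality,
\[\sum_{n\neq n'}|b_nb_{n'}|\,\omega(n/N)\,\omega(n'/N)\,\delta(n-n')\ll S^2\beta^{-1/p}(KH)^\ep.\]
Take $p\geq10/\ep$, so that $\beta^{-1/p}\leq(KHJ)^\ep$. The second bound for the integral becomes $(KHJ)^{2\ep}\bigl(S^{1/2}+S(KH)^{-1/2}\bigr)$. Combining the two bounds gives
\[\int\theta_{K,H,J}\,|\widehat b_N|\ll(KHJ)^{2\ep}\bigl(S^{1/2}+S(KHJ)^{-1/3}\bigr).\]
As $KHJ\ll N$, inequality \eqref{S} becomes $S\ll(\beta^{1/2}+X^{-1/4}+o(1))S$. The implied constant does not depend on $m$. This is impossible when $\beta_0$ is small.
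\end{proof}

Let $m$ be the period of a sufficiently close periodic approximation to $a$. Lemma \ref{gap} gives $\|(a_n-a_{n-m})\|=0$. We may therefore average any periodic approximation over the shifts by multiples of $m$ without making it worse. It follows that $\|a-\alpha\|=0$ for an $m$-periodic sequence $\alpha$, which must be integer-valued.

The series $f\prod_n(1-q^n)^{\alpha_n}$ belongs to $\Hy$ and satisfies (3). We replace $f$ by this series, so that $\|a\|=0$. Lemma \ref{gap}, applied for every $\eta$, now gives
\begin{equation}\label{sparse}
\sum_{n\leq N}|a_n|\leq N^{o(1)},\qquad\text{and hence}\qquad|\log F(\sigma)|\leq(1/\im\sigma)^{o(1)}.
\end{equation}

\subsection{Removing the sparse part}
It remains to show that $a_N=0$ for all large $N$. We first show that $\varphi_N$ is small on average next to fractions of small denominator.

Consider the span of the $F\circ\gamma$, $\gamma0\neq\infty$, over the meromorphic germs at $0$. Choose a basis $G$ among these functions. By Lemma \ref{ind}, $G=\Xi g$, where $\Xi$ has a right inverse $\Xi'$, and any $w\cdot g$ in the span equals $(w\Xi')\cdot G$. By \eqref{sparse}, Lemma \ref{slow} applies to the entries of $G(-1/\tau)$. Let $c_2<1$ be a common value of its constant.

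Put $J=N^{c_2/4}$ and $\delta=J/N$. We claim that there is a fixed $c_3>0$ such that, for primes $h\nmid D$ with $h\leq N^{o(1)}$, and uniformly in $0\leq a<h$,
\begin{equation}\label{last}
\int_1^{1+c_3}\varphi_N(a/h-\delta s)\,ds\leq N^{o(1)}/J.
\end{equation}

Apply Lemma \ref{move} at $r+iD\delta$, where $r=Da/h$. The cusp of this point is $r$, which lies in the disc. So $\gamma r=0$, and $r$ is omitted from $\Psi$. Every other fraction has $R_{r'}\ll h$. Thus, on a disc about $0$ of radius $\delta N^{o(1)}$,
\[\Lambda\,(F\circ\gamma^{-1})=(w\Xi')\cdot G,\]
where $\log|w|$, $\log|\Lambda|$ and the mean of $-\log|\Lambda|$ are at most $N^{o(1)}$.

Let $-1/R=\gamma(r-D\delta)$, so that $R=\delta^{-1}N^{o(1)}$. Let $B'$ be the disc of center $-1/R$ and radius $c/R$, with $c$ small. On $B'$ the matrix $\Xi'$ is $\ll R^C$. Replace $G$ by the approximation of Lemma \ref{slow}. We obtain a function $Y_1$ that is holomorphic on all of $B'$, with $\log|Y_1|\leq N^{o(1)}$. At heights $\gg1/(JR)$ it differs from $\Lambda\,(F\circ\gamma^{-1})$ by at most $\exp(-\frac12R^{c_2})$.

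Now let $\sigma=r-D\delta s+iD/N$. For small $c_3$, the points $\gamma\sigma$ lie in $\frac14B'$, at height $\asymp1/(JR)$. By \eqref{sparse} and Lemma \ref{osc}(1), the maximum of $|\Lambda\,(F\circ\gamma^{-1})|$ on $K(\gamma\sigma)$ is at least $\exp(-N^{o(1)})$. So the error of approximation is negligible, and $\os(Y_1,\frac12B')\leq N^{o(1)}$. Parts (2) and (3) of Lemma \ref{osc} give
\[\varphi(\sigma)\ll\os(Y_1,B(\gamma\sigma))+\os(\Lambda,B(\gamma\sigma))+1/N.\]
We sum over the $\asymp J$ cells of length $1/N$, using Lemma \ref{osc}(1). This proves \eqref{last}.

Write $\LL=\sum\ell_nq^n$, so that $\ell_n=\sum_{k\mid n}ka_k$. Let $\chi$ be smooth, of integral $1$, and supported in $[1,1+c_3]$. Integrate $N^{-1}\LL(\e(x+i/N))\,\e(-Nx)$ at $x=a/h-\delta s$ against $\chi(s)\,ds$, and average over $a$. By \eqref{last},
\begin{equation}\label{iso}
\Bigl|\sum_{n\equiv N\bmod h}\frac{\ell_n}N\,e^{-2\pi n/N}\,\widehat\chi\bigl((n-N)\delta\bigr)\Bigr|\leq\frac{N^{o(1)}}J.
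\end{equation}

We choose $h$ so as to isolate the term $n=N$. For each $k\leq N^2$ with $a_k\neq0$, take the nearest multiple $n\neq N$ of $k$ on each side of $N$. By \eqref{sparse}, the differences $n-N$ have at most $N^{o(1)}$ prime factors in all. So some prime $h\nmid D$ with $h\leq N^{o(1)}$ divides none of them.

For this $h$, the remaining multiples $n\neq N$ of $k$ contribute to \eqref{iso} at most
\[\frac{Ck|a_k|}N\sum_{l\geq1}(1+lk\delta)^{-2}\ll\frac{|a_k|}J.\]
The values $k>N^2$ are negligible. Hence $|\ell_N|\leq N^{1-c_2/4+o(1)}$ as $N\to\infty$, and M\"obius inversion gives $a_N\to0$. Since $a_N$ is an integer, it vanishes for large $N$. The original exponents therefore agree with the periodic sequence $\alpha$ from some point on.\qed

\end{document}
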